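\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\title{\scshape Topological cycle matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carmesin's theorem that the topological cycles of any graph, taken together with any Borel set of its undominated ends, induce a matroid. The proof works directly with arcs and bonds and needs no trees of matroids.
\end{abstract}

\section{Introduction}

Many of the natural examples of infinite matroids come from infinite graphs, by allowing cycles to pass through ends \cite{BCdet,BD,axioms}. Carmesin \cite{C} showed that this works in every graph, provided that the dominated ends are left out. Here we give a short proof of his theorem in its most general form.

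\vspace{0.3cm}

The precise statements are as follows. A graph and its ends form a topological space called VTOP \cite{survey}. The \emph{topological cycles} of a subspace are its subsets homeomorphic to $S^1$. They \emph{induce a matroid} when some matroid has exactly their edge sets as circuits. Bruhn and Diestel \cite{BD} proved this for VTOP when the graph is locally finite. In general it fails, for instance for a ladder with a dominating vertex \cite{C}. The remedy is to pass to the subspace DTOP, which keeps only the undominated ends.

\begin{thm}[Carmesin \cite{C}]\label{dtop}
Every graph has a matroid whose circuits are the edge sets of its topological cycles in DTOP.
\end{thm}

One may be more selective about the ends. For a set $\Psi$ of ends of a graph $G$, let $G_\Psi$ be the subspace of VTOP consisting of $G$ and $\Psi$. Let $C_\Psi$ consist of the edge sets of the topological cycles of $G_\Psi$, and $D_\Psi$ of the bonds of $G$ whose closure contains no end from $\Psi$.

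\begin{thm}[Carmesin \cite{C}]\label{main}
For every graph $G$ and every Borel set $\Psi$ of undominated ends of $G$, there is a matroid with set of circuits $C_\Psi$ and set of cocircuits $D_\Psi$.
\end{thm}

The original proof has three parts: a tree-decomposition displaying the undominated ends \cite{Ctd}; a theorem of Bowler and Carmesin on gluing infinite trees of presentations of infinite matroids \cite{BCtrees}; and a translation from the vectors and covectors of the glued presentation back to topological cycles and bonds \cite{C}. Pitz \cite{P} found a short proof of the first part. For the rest we know of simplifications only in special cases: \cite[Section~3]{BCtrees} treats locally finite graphs, and Koloschin, Krill and Pitz \cite{KKP} remark that their tree-decompositions help when $\Psi$ is $G_\delta$.

We replace the second and third parts by two direct arguments. A game played with finite paths of $G$ shows that an edge set either joins two given vertices by an arc or avoids a bond in $D_\Psi$ separating them (Lemma~\ref{duality}). Bases are then obtained by adding and deleting minimal sets of edges (Lemma~\ref{settle}). No torsos, representations, parity arguments or auxiliary matroids occur. From the first part we need only a small portion, and we include its proof.

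Beyond the matroid axioms and textbook facts, we quote only Martin's theorem that Borel games are determined. The original proof relies on it as well, and for good reason: already for locally finite graphs the existence of the matroid is equivalent to the determinacy of certain games \cite{BCdet}. For Theorem~\ref{dtop} closed games suffice.

Several ideas are borrowed. The decomposition in Section~\ref{ends} follows Pitz \cite{P} and rests on the envelopes of Kurkofka and Pitz \cite{KP}. Our game is modelled on the circuit games of Bowler and Carmesin \cite{BCdet}. The proof of Sublemma~\ref{colin} adapts their argument for locally finite graphs \cite[Section~3]{BCtrees}; keeping one history for each position takes the place of their reduced strategies. The minimal choices in Lemma~\ref{settle} are instances of their axioms (O3) and (O3$^*$), which they too derive from the finiteness of circuit--cocircuit intersections \cite{BCdet}.

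Section~\ref{prelims} collects definitions and quoted facts, and Section~\ref{ends} cuts the graph into pieces. Theorem~\ref{main} is proved in Section~\ref{proof}, and Theorem~\ref{dtop} is derived in Section~\ref{apps}.

\section{Preliminaries}\label{prelims}

We follow \cite{D} for graph terminology, and $G=(V,E)$ is a graph of any cardinality. For $U\se V$, we write $N(U)$ for the set of neighbours of $U$ outside $U$, and $N[U]=U\cup N(U)$. We identify components with their vertex sets.

A \emph{region} is a nonempty connected vertex set $C$ with $N(C)$ finite, that is, a component of $G-S$ for some finite $S$. A vertex \emph{lives} in $C$ if it belongs to $C$, a ray does if it has a tail in $C$, and an end does if its rays do. An end that lives in each of finitely many regions lives in a region included in all of them. The end space $\Omega(G)$ has one basic open set for each region, consisting of the ends living there.

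An end is in the \emph{closure} of a vertex set if every region in which it lives meets that set. For an edge set $F$, we apply this to the set $V(F)$ of its endvertices. A vertex $v$ \emph{dominates} an end $\omega$ if there is an infinite fan from $v$ to a ray of $\omega$; equivalently, if $v\in N[C]$ for every region $C$ in which $\omega$ lives.

Besides K\"onig's Infinity Lemma, we use three standard facts.

\begin{lem}[{\cite[Lemma 8.2.2]{D}}]\label{starcomb}
For every infinite vertex set $U$ of a connected graph, that graph includes a subdivided infinite star with leaves in $U$ or a comb with teeth in $U$.
\end{lem}

\begin{lem}[{\cite[Section 31]{W}}]\label{patharc}
A path-connected Hausdorff space is arc-connected.
\end{lem}

A \emph{transversal} of a family of sets is a set meeting all of them.

\begin{lem}\label{transversal}
Every family of nonempty finite sets has a minimal transversal.
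\end{lem}

\begin{proof}
The intersection of a chain of transversals is a transversal, so Zorn's Lemma applies.
\end{proof}

\subsection{Infinite matroids}

Given a set $\mathcal C$ of subsets of $E$, call a set \emph{independent} if it includes no member of $\mathcal C$. By \cite{axioms}, $\mathcal C$ is the set of circuits of a matroid exactly when the following hold.
\begin{itemize}
\item[(C1)] $\emptyset\notin\mathcal C$.
\item[(C2)] Distinct members of $\mathcal C$ are incomparable under inclusion.
\item[(C3)] Let $X\se o\in\mathcal C$, and for each $x\in X$ let $o_x\in\mathcal C$ satisfy $o_x\cap X=\{x\}$. Then for each $z\in o\sm\bigcup_x o_x$ there is $o'\in\mathcal C$ with $z\in o'\se(o\cup\bigcup_x o_x)\sm X$.
\item[(CM)] If $I\se X\se E$ and $I$ is independent, then $I$ extends to a maximal independent subset of $X$.
\end{itemize}
The \emph{bases} are the maximal independent sets, and the \emph{cocircuits} are the minimal sets meeting every base.

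\subsection{Games}

In our games two players with perfect information alternately make infinitely many moves. The legal moves at each turn form a nonempty set, of any cardinality, depending on the earlier moves. A basic open set of plays consists of all plays with a given finite initial segment.

\begin{thm}[Martin \cite{M}; see {\cite[Theorem 20.5]{K}}]\label{martin}
If the first player wins on a Borel set of plays and the second player on its complement, then one of them has a winning strategy.
\end{thm}

\section{Ends of graphs}\label{ends}

In this section $G$ is connected and $\Psi$ is any set of undominated ends. A set of vertices or edges is \emph{bounded} if no end of $\Psi$ is in its closure. Thus $D_\Psi$ is the set of bounded bonds. Finite sets are bounded, and so are subsets and finite unions of bounded sets.

\begin{lem}\label{nbhd}
If $U\se V$ is bounded, then so is $N[U]$.
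\end{lem}

\begin{proof}
Let $\omega\in\Psi$ live in a region $C$ avoiding $U$. None of the finitely many vertices of $N(C)$ dominates $\omega$, so $\omega$ lives in a region $C'\se C$ with $N[C']\cap N(C)=\emptyset$. Then $N[C']\se C$, so $C'$ avoids $N[U]$.
\end{proof}

The next lemma is a form of the envelope theorem of \cite{KP}. The proof is essentially that of \cite[Theorem 5.1]{KKP}.

\begin{lem}\label{envelope}
Every bounded $U\se V$ is included in a bounded set $U^*$ such that all components of $G-U^*$ are regions.
\end{lem}

\begin{proof}
Call a vertex or a ray \emph{close} if every region in which it lives meets $U$. Take a maximal family of pairwise disjoint close vertices and rays, and obtain $U^*$ by adding all their vertices to $U$.

Let $C$ be a region avoiding $U$. No member of the family lives in $C$. So any member meeting $C$ is a ray that meets $N(C)$ and has only finitely many vertices in $C$. There are at most $|N(C)|$ such members, so $C\cap U^*$ is finite. In particular, $U^*$ is bounded.

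Suppose that $N(K)$ is infinite for some component $K$ of $G-U^*$. Attach the vertices of $N(K)$ as leaves to a spanning tree of $K$, and apply Lemma~\ref{starcomb} to $N(K)$ in this tree. The centre of the star, or a tail of the spine of the comb, lies in $K$. Every region in which it lives contains all but finitely many of the leaves or teeth. These lie in $U^*$, so the region meets $U$ by the previous paragraph. We have found a close vertex or ray avoiding $U^*$, contrary to maximality.
\end{proof}

Start with a single vertex as $U_1$, and let $U_{n+1}=N[U_n]^*$. All we use about these sets is that they are nonempty and bounded, that $N[U_n]\se U_{n+1}$, and that the components of $G-U_n$ are regions. As $G$ is connected, $\bigcup_n U_n=V$.

An \emph{$n$-piece} is a bridge of $U_n$ in the usual sense. That is, it is either a single edge with both endvertices in $U_n$, in which case it is \emph{trivial}, or the subgraph formed by all edges incident with some component of $G-U_n$. Its \emph{feet} are its vertices in $U_n$. Every piece is connected and has finitely many feet. The edge sets of the $n$-pieces partition $E$, and each $(n+1)$-piece is included in a unique $n$-piece.

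A \emph{branch} is a sequence $H_1\supseteq H_2\supseteq\dots$ in which $H_n$ is an $n$-piece. If some $H_n$ is trivial, the branch is constant from then on, and we call that edge its \emph{limit}. Otherwise its \emph{limit} is the end given by the following familiar lemma, compare \cite{DK}.

\begin{lem}\label{limit}
If a branch $(H_n)$ has no trivial piece, then a unique end $\omega$ lives in all the regions $C_n=V(H_n)\sm U_n$. Every region in which $\omega$ lives includes some $V(H_n)$.
\end{lem}

\begin{proof}
Since $N[U_n]\se U_{n+1}$, we have $V(H_{n+1})=N[C_{n+1}]\se C_n$. Pick $v_n\in C_n$ and join $v_n$ to $v_{n+1}$ by a path in $C_n$. As $\bigcap_n C_n=\emptyset$, the union of these paths is infinite, connected and locally finite. So it includes a ray, and the end $\omega$ of this ray lives in every $C_n$.

If $\omega$ lives in a region $C$, choose $n$ with $N(C)\se U_n$. Then $C_n$ meets $C$ and avoids $N(C)$, so $V(H_{n+1})\se C_n\se C$. This also shows that $\omega$ is unique.
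\end{proof}

Each edge is the limit of a unique branch, formed by the pieces containing it. Each end in $\Psi$ is the limit of a branch too: since $U_n$ is bounded, it lives in a component of $G-U_n$ for every $n$.

\vspace{0.3cm}

We turn to the space $G_\Psi$, in which each edge is a copy of $[0,1]$. For a region $C$, let $\hat C$ consist of $C$, the interior points of all edges incident with $C$, and the ends of $\Psi$ living in $C$. The basic open sets are the sets $\hat C$, the open intervals inside edges, and the open stars of radius $\varepsilon\le1$ around vertices.\footnote{In \cite[Section 3]{C} a finer topology is used, in which the partial edges in these sets have arbitrary lengths. Our proofs apply to it without change. They use only that the listed sets are open, that edges carry their usual topology, and that each neighbourhood of an end contains all vertices, edges and ends of some region in which that end lives.}

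This space is Hausdorff. Indeed, distinct ends lie in disjoint sets $\hat C$, and an end not dominated by $v$ lies in a set $\hat C$ avoiding the open star of radius~$1$ around $v$.

All our \emph{arcs} are arcs in $G_\Psi$ whose endpoints are vertices. Let $A$ be an arc or a topological cycle. The interior of an edge is an open copy of $(0,1)$, so if $A$ meets it, then $A$ includes the whole edge. We write $E(A)$ for the set of these edges. The subspace $V\cup\Psi$ is totally disconnected, as single vertices and the traces of the sets $\hat C$ are open and closed in it. Hence $A$ is the closure of the union of its edges. Since no topological cycle properly includes another, $C_\Psi$ satisfies (C1) and (C2).

The second part of the next lemma is the usual jumping arc argument \cite{D}.

\begin{lem}\label{arcs}
Let $A$ be an arc or a topological cycle in $G_\Psi$.
\begin{enumerate}
\item[(1)] $A$ contains only finitely many elements of any bounded set of vertices or edges.
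\item[(2)] If $A$ is an $x$--$y$ arc, then $E(A)$ meets every bounded bond separating $x$ from $y$.
\item[(3)] For each $n$, the set $E(A)$ meets only finitely many $n$-pieces. If $A$ is an arc with endpoints in $U_n$, then it is a concatenation of finitely many arcs, each joining two feet of an $n$-piece and using only edges of that piece.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $U\se V$ is bounded, then every point of $G_\Psi$ has a neighbourhood containing at most one vertex of $U$, and $A$ is compact. For an edge set $F$, take $U=V(F)$.

(2) Let $d$ be such a bond. Each end in $\Psi$ lives in a region avoiding $V(d)$. This region and all edges incident with it lie on one side of $d$, and we assign the end to that side. This splits $G_\Psi$, minus the interiors of the edges of $d$, into two disjoint open sets, one containing $x$ and the other $y$.

(3) The space $G_\Psi\sm U_n$ is a disjoint union of open sets, one for each $n$-piece: the interiors of the trivial pieces and the sets $\hat C$ for the components $C$ of $G-U_n$. By (1), $A\sm U_n$ has finitely many connected components. Each of them lies in one of these open sets, which gives both claims.
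\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $\Psi$ be a Borel set of undominated ends. Every topological cycle and every bond belongs to a single component of $G$, and $\Psi$ induces a Borel set of ends in each component. Taking a direct sum, we may therefore assume that $G$ is connected. We call the members of $C_\Psi$ \emph{circuits}.

An edge set $P$ \emph{links} vertices $x$ and $y$ if $x=y$ or there is an $x$--$y$ arc $A$ with $E(A)\se P$. It \emph{spans} an edge if it links its endvertices, and it spans an edge set if it spans all its elements. Thus $P$ spans $e\notin P$ if and only if $P+e$ includes a circuit through $e$.

\begin{lem}\label{duality}
An edge set $P$ links $x$ and $y$ if and only if it meets every bounded bond separating $x$ from $y$.
\end{lem}

\begin{proof}
The forward implication is Lemma~\ref{arcs}(2). For the converse let $x\ne y$. Discarding the first few sets $U_n$, we may assume that $x,y\in U_1$.

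Sarah and Colin play the following game, starting from the \emph{position} $(H_0,a_0,b_0)=(G,x,y)$. In round $n\geq1$, Sarah picks a finite $a_{n-1}$--$b_{n-1}$ path in the graph $H_{n-1}$; its edges need not be in $P$. The vertices of $U_n$ on this path, which include both its endvertices, cut it into \emph{segments}. Colin picks one segment. The new position $(H_n,a_n,b_n)$ consists of the $n$-piece including this segment and the first and last vertex of the segment. Note that $H_n\se H_{n-1}$ and that $a_n$ and $b_n$ are distinct feet of $H_n$. As pieces are connected, play never stops. Sarah wins if the limit of the branch $(H_n)_{n\ge1}$ lies in $P\cup\Psi$, and otherwise Colin wins.

The plays with limit in $P$ form an open set. Those whose limit is an end form a closed set, on which the limit is a continuous map to $\Omega(G)$ by Lemma~\ref{limit}. So Sarah wins on a Borel set, and by Theorem~\ref{martin} it suffices to prove two sublemmas.

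\begin{sublem}\label{sarah}
If Sarah has a winning strategy, then $P$ links $x$ and $y$.
\end{sublem}

\begin{sublem}\label{colin}
If Colin has a winning strategy, then some bounded bond avoiding $P$ separates $x$ from $y$.
\end{sublem}

In both proofs we fix the winning strategy. A \emph{history} of length $n$ is the record $p$ of the first $n$ rounds of a play following it, and $(H_p,a_p,b_p)$ denotes its last position.

\begin{proof}[Proof of Sublemma~\ref{sarah}]
We assign a closed interval $J_p$ to each history $p$, beginning with $[0,1]$ for the empty one. If Sarah's next path after $p$ has $k$ segments, we cut $J_p$ into $k$ equal intervals and assign them, in order, to the $k$ extensions of $p$ by one round.

Define $f\colon[0,1]\to G_\Psi$ as follows. Send the left and right endpoint of each $J_p$ to $a_p$ and $b_p$. This is consistent, because the intervals fit together in the same way as the segments. If $H_p$ is a trivial piece, map $J_p$ linearly onto its edge. This edge is in $P$, and later rounds change neither the position nor the interval. Every remaining $t$ lies in the intervals of a unique play. No trivial piece occurs in that play, so its limit is an end in $\Psi$, which we take as $f(t)$. By construction, each point of $f(J_p)$ is a point of $H_p$ or an end that is the limit of a play extending $p$.

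We check that $f$ is continuous from the right at each $t<1$; the other side is symmetric. For each $n$, exactly one history $p$ of length $n$ satisfies $[t,t+\varepsilon)\se J_p$ for some $\varepsilon>0$. These histories form a play. If its limit is an edge, then $f$ is linear on one of these intervals. Otherwise its limit is an end $\omega\in\Psi$, and by Lemma~\ref{limit} each neighbourhood of $\omega$ includes $f(J_p)$ for one of these $p$. Hence $f(t)=\omega$, and $f$ is continuous from the right at $t$.

By Lemma~\ref{patharc}, the image of $f$ includes an $x$--$y$ arc. All its edges are in $P$.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{colin}]
Let $K_0$ consist of the empty history. Given $K_{n-1}$, consider all histories of length $n$ extending a member of $K_{n-1}$, and form $K_n$ by keeping just one for each last position that occurs. As a piece has finitely many feet, only finitely many members of $K_n$ end in any given piece.

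Call a branch $(H_n)$ \emph{active} if for every $n$ some member of $K_n$ ends in $H_n$. Such a member extends a member of $K_{n-1}$, which necessarily ends in $H_{n-1}$. So by the Infinity Lemma every active branch arises from a play following Colin's strategy, and its limit is not in $P\cup\Psi$.

Let $D$ be the set of edges whose branch is active. Then $D$ avoids $P$. The branch $(H_n)$ of an end $\omega\in\Psi$ is not active, so for some $n$ no member of $K_n$ ends in $H_n$. Then $H_n$ has no edge in $D$, and the region $V(H_n)\sm U_n$, in which $\omega$ lives, avoids $V(D)$. Thus $D$ is bounded.

Next we show that every finite $x$--$y$ path $Q$ has an edge in $D$. We recursively find $p_n\in K_n$ with last position $(H_n,a_n,b_n)$ such that $a_nQb_n\se H_n\se H_{n-1}$. After $p_{n-1}$, let Sarah play $a_{n-1}Qb_{n-1}$ and let Colin reply; then take for $p_n$ the member of $K_n$ with the resulting position. The branch $(H_n)$ is active. Once $V(Q)\se U_n$, the piece $H_n$ is trivial and its edge lies on $Q$. This edge is in $D$.

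So the component $S$ of $G-D$ containing $x$ avoids $y$. Let $T$ be the component of $G-S$ containing $y$. Both $T$ and $V\sm T$ are connected, so the edges leaving $T$ form a bond. They all end in $S$ and hence lie in $D$.
\end{proof}

This proves Lemma~\ref{duality}.
\end{proof}

\begin{cor}\label{trans}
Being linked by $P$ is an equivalence relation. If $P$ spans $P'$, then $P$ links any two vertices linked by $P'$.
\end{cor}

\begin{proof}
By Lemma~\ref{duality}, $P$ links two vertices exactly when they are on the same side of every bounded bond avoiding $P$. Such a bond contains no edge spanned by $P$, so it avoids $P'$.
\end{proof}

Our next aim is (CM). We shall squeeze the required set between an increasing sequence of independent sets and a decreasing sequence of spanning sets. For an edge set $F$ and a piece $H$, write $F_H=F\cap E(H)$.

\begin{lem}\label{settle}
Let $n\ge1$ and $I\se X\se E$ with $I$ independent. Then there are sets $I\se J\se Y\se X$ such that $J$ is independent, $Y$ spans $X$, and for every $n$-piece $H$ the sets $J_H$ and $Y_H$ link the same pairs of feet of $H$.
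\end{lem}

\begin{proof}
First we add edges. Well-order the triples $(H,a,b)$ in which $H$ is an $n$-piece and $a,b$ are distinct feet of $H$ linked by $X_H$. Beginning with $J=I$, we go through these triples and enlarge the independent set $J$, taking unions at limits.

At $(H,a,b)$, choose an $a$--$b$ arc $A$ with edges in $X_H$. Consider the sets $E(A)\cap d$, where $d$ is a bounded bond that avoids $J$ and separates $a$ from $b$. They are finite and nonempty by Lemma~\ref{arcs}, so they have a minimal transversal $F$ by Lemma~\ref{transversal}. By Lemma~\ref{duality}, $F$ is a minimal subset of $E(A)$ such that $J\cup F$ links $a$ and $b$. A circuit in $J\cup F$ would contain an edge of $F$, and by Corollary~\ref{trans} that edge could be omitted. So $J\cup F$ is independent, and we replace $J$ by it.

Independence is also preserved at limits, since a circuit meets only finitely many $n$-pieces by Lemma~\ref{arcs}(3), and each piece receives edges in only finitely many steps. From now on $J$ denotes the final set. It links $a$ and $b$ for each of our triples.

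Now we delete edges. Fix an $n$-piece $H$. Call an arc \emph{bad} if its edges are in $X_H$ and it joins two feet of $H$ not linked by $J_H$. For each of the finitely many pairs of feet not linked by $J_H$, Lemma~\ref{duality} gives a bounded bond separating them and avoiding $J_H$. Let $D$ be the union of these bonds. The sets $E(A)\cap D$ with $A$ bad are finite and nonempty, so they have a minimal transversal $Z(H)\se X_H\sm J$.

Let $Y=X\sm\bigcup_H Z(H)$. Then $J\se Y$, and no bad arc has all its edges in $Y$. Hence $J_H$ and $Y_H$ link the same pairs of feet.

It remains to see that $Y$ spans each $e\in Z(H)$. By minimality, some bad arc $A$ meets $Z(H)$ only in $e$. The two parts of $A$ on either side of $e$ show that $Y$ links the endvertices of $e$ to the endpoints of $A$. These endpoints are feet of $H$ linked by $X_H$, so they are linked by $J\se Y$. Thus $Y$ spans $e$.
\end{proof}

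\begin{lem}\label{CM}
$C_\Psi$ satisfies (CM).
\end{lem}

\begin{proof}
Let $I\se X$ with $I$ independent. Put $(I_0,X_0)=(I,X)$, and obtain $(I_n,X_n)$ by applying Lemma~\ref{settle} to $n$ and $(I_{n-1},X_{n-1})$. Let $B=\bigcup_n I_n$. Then $I_n\se B\se X_n$ for all $n$, and $X_n$ spans $X$ by Corollary~\ref{trans}.

Let $e\in X$, and choose $n$ so that $e$ forms a trivial $n$-piece. For this piece, Lemma~\ref{settle} says that $e\in I_n$ if and only if $e\in X_n$. Moreover,
\begin{equation}\label{star}
\text{if $X_n-e$ spans $e$, then so does $I_n-e$.}\tag{$*$}
\end{equation}
Indeed, by Lemma~\ref{arcs}(3) an arc witnessing the assumption splits into finitely many arcs, each joining two feet of an $n$-piece other than $e$ by edges of that piece. Each such pair of feet is linked by $I_n-e$.

If $e$ were in a circuit included in $B$, then $e\in I_n$, and $I_n-e$ would span $e$ by \eqref{star}. This is impossible as $I_n$ is independent. So $B$ is independent. If $e\notin B$, then $e\notin X_n$. Since $X_n$ spans $e$, so does $I_n$ by \eqref{star}, and $B+e$ includes a circuit. So $B$ is a maximal independent subset of $X$.
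\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have verified (C1), (C2) and (CM). In the situation of (C3), let $P=(o\cup\bigcup_x o_x)\sm(X+z)$. For each $x\in X$, the set $P$ includes $o_x-x$ and so spans $x$. Hence $P$ spans $o-z$, and by Corollary~\ref{trans} it spans $z$. This gives a circuit through $z$ in $P+z$. So $C_\Psi$ is the set of circuits of a matroid.

A maximal independent subset of an edge set spans that set. By Lemma~\ref{CM} and Corollary~\ref{trans}, an edge set therefore includes a base if and only if it spans $E$. So a set $D$ meets every base if and only if $E\sm D$ fails to span some edge. By Lemma~\ref{duality} this happens if and only if $D$ includes a bounded bond. As no bond properly includes another, the cocircuits are precisely the members of $D_\Psi$.
\end{proof}

\section{Consequences of Theorem~\ref{main}}\label{apps}

\begin{proof}[Proof of Theorem~\ref{dtop}]
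As before we may assume that $G$ is connected. Let $\Psi$ be the set of all undominated ends, and construct the sets $U_n$ as in Section~\ref{ends}. The set $O_n$ of ends living in a component of $G-U_n$ is open and includes $\Psi$. Since $N[U_n]\se U_{n+1}$, no vertex of $U_n$ dominates an end in $O_{n+1}$. Hence $\Psi=\bigcap_n O_n$ is Borel, and Theorem~\ref{main} applies.
\end{proof}

\begin{rem}
For this $\Psi$, every end that is the limit of a branch lies in $\Psi$. So Sarah loses only by reaching a trivial piece whose edge is not in $P$, and she wins on a closed set. Thus Theorem~\ref{dtop} needs only the elementary closed case of Theorem~\ref{martin}, due to Gale and Stewart \cite[Theorem 20.1]{K}.
\end{rem}

For further consequences of Theorem~\ref{main}, concerning the spaces VTOP and ITOP, we refer to \cite{C}.

\end{document}
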